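\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short classification of simple transposed Poisson algebras]
{A short proof of the classification of simple transposed Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez Ouaridi proved that, over an algebraically closed field of characteristic $p>3$, every simple finite-dimensional non-trivial transposed Poisson algebra is one of the algebras $\mathcal W_n(q)$ built on the Zassenhaus algebra $\mathcal W(1;n)$. We give a short self-contained proof, which uses no structure theory of Lie algebras. The associative multiplication operators and their iterated commutators with the adjoint operators generate a commutative algebra. A simple algebra is a free module of rank one over it, and a change of variable in divided power series finishes the argument. The proof works for every $p>2$, so it also settles the conjecture of Fern\'andez Ouaridi in characteristic three.
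\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb F$ be a field of characteristic different from two. Following Bai, Bai, Guo and Wu \cite{BBGW}, an associative commutative product $\circ$ and a Lie bracket $[\cdot,\cdot]$ on an $\mathbb F$-vector space $\mathcal P$ form a \emph{transposed Poisson algebra} if
\[
2\,x\circ[y,z]=[x\circ y,z]+[y,x\circ z]\qquad (x,y,z\in\mathcal P).
\]
In other words, multiplication by any element is a \emph{$\frac12$-derivation} of the bracket, that is, a linear map $a$ with $2a[y,z]=[ay,z]+[y,az]$. This point of view comes from \cite{FKL}. An \emph{ideal} of $\mathcal P$ is required to be an ideal for both operations. We call $\mathcal P$ \emph{simple} if it has exactly two ideals, and \emph{non-trivial} if neither operation is zero.

The classification of the simple algebras was proposed in \cite[Question~20]{BFK}. In finite dimension and over an algebraically closed field, Fern\'andez Ouaridi showed that they are all trivial in characteristic zero \cite{FO24}. In characteristic $p>3$, he showed that each non-trivial one is isomorphic to an algebra $\mathcal W_n(q)$ of dimension $p^n$ (see Definition~\ref{defW}), and he conjectured the same for $p=3$ \cite[Theorem~3.5 and Conjecture~3.6]{FO26}.

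The proof in \cite{FO26}, which is the only earlier one known to us, begins with the Lie algebra. This is simple by \cite{FO24}, and it carries a non-zero commutative $2$-cocycle. A theorem of Dzhumadil'daev and Zusmanovich \cite{DZ} then leaves only $\mathfrak{sl}_2$ and the Zassenhaus algebras. That theorem rests on Razmyslov's theory of the standard Lie identity of degree five and on the classification of simple Lie algebras with a subalgebra of codimension one. A result of Filippov \cite{F98} removes $\mathfrak{sl}_2$. Finally, the product is computed in coordinates from Zusmanovich's description of the $\frac12$-derivations of $\mathcal W(1;n)$ \cite{Z}.

Our proof uses none of these results, and it finds both operations at once. It starts from the following observation (Lemma~\ref{key}): if two $\frac12$-derivations commute and their product is a $\frac12$-derivation, then this remains true when one of them is replaced by its commutator with an adjoint operator. This attaches a commutative algebra of operators $\mathcal A$ to every transposed Poisson algebra. In the simple case, $\mathcal P$ can be identified with $\mathcal A$, and $\mathcal A$ with a divided power algebra. Besides linear algebra, we only need Lucas' theorem on binomial coefficients and the decomposition of a finite-dimensional commutative algebra into local algebras. The case $p=3$ needs no separate treatment.

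Several of the ideas have earlier sources. Recovering a Lie algebra of vector fields from a commutative algebra of operators is Razmyslov's method \cite[\S46]{R}, see also \cite[Section~2]{PR}. His operators are alternating sums of products of three adjoint operators. They satisfy the identities that appear below as Lemma~\ref{basic}\,ii) and \eqref{linear}, and we use the first of these to find a generator just as in \cite[Lemma~1]{PR}. Filippov studied the commutativity of the $\frac12$-derivations of prime Lie algebras, see the account in \cite{Z}. Zhelyabin and Zakharov \cite{ZZ} described simple Novikov algebras by means of their right multiplication algebras, in a form parallel to Proposition~\ref{rankone}. Proposition~\ref{normal} is essentially the one-variable case of results of Ree \cite{Ree} and Wilson \cite{W} on generalized Witt algebras. We prove it directly, using the standard Taylor homomorphism \cite[\S44.3]{R}. What we add is Lemma~\ref{key}, which makes Razmyslov's method available straight from the axioms, together with the short argument for Proposition~\ref{normal}.

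Section~\ref{sec2} constructs the algebra $\mathcal A$, and Section~\ref{sec3} proves the classification (Theorem~\ref{main}). Section~\ref{sec4}, which is not needed for that proof, contains the converse statement, comments on the characteristic, and a short derivation of the decomposition theorem of \cite{FO26}.

\section{A commutative algebra of operators}\label{sec2}

In this section, $\mathcal P$ is any transposed Poisson algebra over $\mathbb F$. Its associative product is always written $\circ$, while juxtaposition denotes composition or application of operators. Put $P_xy=x\circ y$ and $Q_xy=[x,y]$. For $x\in\mathcal P$, let $\delta_x$ be the derivation of $\End(\mathcal P)$ defined by $\delta_x(a)=Q_xa-aQ_x$, so that
\begin{equation}\label{leib}
[x,ay]=a[x,y]+\delta_x(a)y.
\end{equation}
Let $\Delta\subseteq\End(\mathcal P)$ be the space of $\frac12$-derivations of the bracket. Thus $a\in\Delta$ if and only if
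\begin{equation}\label{half}
Q_{ax}=2aQ_x-Q_xa=aQ_x-\delta_x(a)\qquad\text{for all }x\in\mathcal P.
\end{equation}

\begin{lemma}\label{basic}
For $a\in\Delta$ and $x,y\in\mathcal P$, we have
\begin{enumerate}
\item $\delta_x(a)\in\Delta$;
\item $\delta_x(a)y=\delta_y(a)x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi identity says that $\delta_x(Q_y)=Q_{[x,y]}$. Applying $\delta_x$ to $Q_{ay}=2aQ_y-Q_ya$, and using \eqref{half} for the element $[x,y]$, we get
\[
Q_{[x,ay]}=2\delta_x(a)Q_y-Q_y\delta_x(a)+Q_{a[x,y]}.
\]
By \eqref{leib}, this is condition \eqref{half} for $\delta_x(a)$, which proves i). For ii), note that
\[
2\delta_x(a)y=2[x,ay]-2a[x,y]=[x,ay]+[y,ax]
\]
is symmetric in $x$ and $y$.
\end{proof}

Let us call two operators $a,b\in\Delta$ \emph{compatible} if $ab=ba$ and $ab\in\Delta$.

\begin{lemma}\label{key}
If $a$ and $b$ are compatible, then so are $a$ and $\delta_x(b)$, for every $x\in\mathcal P$.
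\end{lemma}

\begin{proof}
We compute $Q_{abx}$ from \eqref{half} in two ways:
\[
2abQ_x-Q_xab=Q_{abx}=2aQ_{bx}-Q_{bx}a=4abQ_x-2aQ_xb-2bQ_xa+Q_xba.
\]
Subtracting the left side from the right side and dividing by $2$ gives
\[
0=abQ_x-aQ_xb-bQ_xa+Q_xba=\delta_x(b)a-a\delta_x(b).
\]
So $a$ commutes with $\delta_x(b)$ and, by symmetry, $b$ commutes with $\delta_x(a)$. As $Q_{ax}=aQ_x-\delta_x(a)$, it follows that
\begin{equation}\label{linear}
\delta_{ax}(b)=aQ_xb-baQ_x=a\,\delta_x(b).
\end{equation}
Hence both $\delta_x(b)$ and $a\,\delta_x(b)$ lie in $\Delta$, by Lemma~\ref{basic}\,i).
\end{proof}

Let $\mathcal M$ be the linear span of the operators
\begin{equation}\label{gens}
\delta_{x_1}\cdots\delta_{x_k}(P_y),\qquad k\geq0,\quad x_1,\dots,x_k,y\in\mathcal P,
\end{equation}
and let $\mathcal A$ be the subalgebra of $\End(\mathcal P)$ generated by $1$ and $\mathcal M$. Both $\mathcal M$ and $\mathcal A$ are stable under every $\delta_x$, and $\mathcal M\subseteq\Delta$ by Lemma~\ref{basic}\,i).

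\begin{proposition}\label{comm}
The algebra $\mathcal A$ is commutative. Moreover, $\pi\mathcal P$ is an ideal of $\mathcal P$ for every idempotent $\pi\in\mathcal A$.
\end{proposition}

\begin{proof}
The operators $P_y$ and $P_z$ are compatible, because $P_yP_z=P_zP_y=P_{y\circ z}$. Compatibility is a symmetric relation, so repeated use of Lemma~\ref{key} shows that any two of the operators \eqref{gens} are compatible. In particular, they commute.

If $\pi^2=\pi\in\mathcal A$, then $(1-2\pi)\delta_x(\pi)=0$ and $(1-2\pi)^2=1$, so $\delta_x(\pi)=0$. Thus $\pi$ commutes with every $P_x$ and every $Q_x$, and its image is an ideal.
\end{proof}

\section{Simple transposed Poisson algebras in odd characteristic}\label{sec3}

From now on, $\mathbb F$ is algebraically closed. We first express both operations of a simple algebra through $\mathcal A$ and a single derivation. We then bring this derivation to a normal form and read off the classification.

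\subsection{The underlying module is free of rank one}

\begin{proposition}\label{rankone}
Let $\mathcal P$ be a simple finite-dimensional non-trivial transposed Poisson algebra. Then there is $e\in\mathcal P$ such that the map $\mathcal A\to\mathcal P$, $a\mapsto ae$, is bijective. If $D$ denotes the restriction of $\delta_e$ to $\mathcal A$, then
\begin{equation}\label{ops}
[ae,be]=\bigl(aD(b)-D(a)b\bigr)e,\qquad (ae)\circ(be)=(P_e\,ab)e\qquad(a,b\in\mathcal A).
\end{equation}
Moreover, $\mathcal A$ is local, and its only $D$-stable ideals are $0$ and $\mathcal A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{comm}, the finite-dimensional algebra $\mathcal A$ is commutative and has no idempotents other than $0$ and $1$. Hence it is local, and $\mathcal A=\mathbb F1\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal.

Suppose that $\delta_x(\mathcal M)\subseteq\mathfrak m$ for all $x\in\mathcal P$. Since $\mathcal M$ generates $\mathcal A$, we then have $\delta_x(\mathcal A)\subseteq\mathfrak m$. So the subspace $\mathfrak m\mathcal P$, which is stable under all $P_x$, is also stable under all $Q_x$ by \eqref{leib}. It is proper because $\mathfrak m$ is nilpotent, so it is zero by simplicity. Thus $\mathfrak m=0$, and every $P_x$ is a scalar. Choose $x$ with $P_x\neq0$. Then $P_xy=P_yx\in\mathbb Fx$ for all $y$, so $\mathcal P=\mathbb Fx$ and the bracket is zero, a contradiction.

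Therefore, there are $e\in\mathcal P$ and $c\in\mathcal M$ such that $\delta_e(c)$ is invertible. By Lemma~\ref{basic}\,ii),
\[
\mathcal P=\delta_e(c)\mathcal P=\{\delta_y(c)e: y\in\mathcal P\}\subseteq\mathcal Me.
\]
If $a\in\mathcal A$ and $ae=0$, then $a\mathcal P=a\mathcal Me=\mathcal Mae=0$. So the map $a\mapsto ae$ is injective on $\mathcal A$, and it is already surjective on $\mathcal M$. Hence it is bijective, and $\mathcal A=\mathcal M\subseteq\Delta$.

Let $a,b\in\mathcal A$. We have $Q_e(be)=D(b)e$ by \eqref{leib}, and $Q_{ae}=aQ_e-D(a)$ by \eqref{half}. This gives the first formula in \eqref{ops}. The second follows from the commutativity of $\mathcal A$ and of $\circ$:
\[
(ae)\circ(be)=P_{ae}be=bP_{ae}e=bP_eae.
\]
Finally, if $I$ is a $D$-stable ideal of $\mathcal A$, then $Ie$ is an ideal of $\mathcal P$ by \eqref{ops}, so $I=0$ or $I=\mathcal A$.
\end{proof}

\subsection{A normal form for the derivation}

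Assume that $\mathbb F$ has characteristic $p>2$. Let $\widehat{\mathcal O}$ be the algebra of formal series $f=\sum_{i\geq0}\alpha_it^{(i)}$ with $\alpha_i\in\mathbb F$, where
\[
t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}.
\]
It has the derivation $\partial f=f'=\sum_{i\geq0}\alpha_{i+1}t^{(i)}$, which is surjective with kernel $\mathbb F1$. The \emph{order} $\ord f$ of a non-zero series is the least $i$ with $\alpha_i\neq0$. The \emph{divided power algebra} $\mathcal O(1;n)$ is the subalgebra spanned by the $t^{(i)}$ with $i<p^n$.

We need two immediate consequences of Lucas' theorem.
\begin{itemize}
\item[(L1)] If $h\geq2$ and $p$ divides $\binom hi$ for all $0<i<h$, then $h$ is a power of $p$.
\item[(L2)] If $r\in\{1,p,p^2,\dots\}$ and $k\geq1$, then $\binom{kr-1}{r-1}\equiv1\pmod p$.
\end{itemize}

For a series $f$ without constant term, put $f^{(0)}=1$. For $k\geq1$, let $f^{(k)}$ be the unique series without constant term such that
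\begin{equation}\label{dp}
\bigl(f^{(k)}\bigr)'=f^{(k-1)}f'.
\end{equation}
These are the usual divided powers of $f$. In particular, $f^{(1)}=f$.

\begin{lemma}\label{powers}
Let $f,g\in\widehat{\mathcal O}$ have no constant term, and let $\lambda\in\mathbb F$. Then
\begin{enumerate}
\item $f^{(i)}f^{(j)}=\binom{i+j}{i}f^{(i+j)}$;
\item $(f+\lambda g)^{(k)}=\sum_{i=0}^k\lambda^if^{(k-i)}g^{(i)}$;
\item if $\ord f=r\in\{1,p,p^2,\dots\}$, then $\ord f^{(k)}=kr$.
\end{enumerate}
\end{lemma}

\begin{proof}
In i) and ii), the two sides have the same constant term. They also have the same derivative, by \eqref{dp} and induction on $i+j$ and on $k$, respectively. For iii), suppose that $\ord f^{(k-1)}=(k-1)r$. Since $\ord f'=r-1$, the product $f^{(k-1)}f'$ has order $kr-1$ by (L2). Hence $\ord f^{(k)}=kr$.
\end{proof}

\begin{proposition}\label{normal}
Let $A$ be a local associative commutative unital $\mathbb F$-algebra of finite dimension $N>1$. Let $D$ be a derivation of $A$ whose only stable ideals are $0$ and $A$. Then $N=p^n$ for some $n\geq1$, and there are an invertible $u\in A$ and an algebra isomorphism $\theta\colon A\to\mathcal O(1;n)$ such that $\theta(uD(a))=\theta(a)'$ for all $a\in A$.
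\end{proposition}

\begin{proof}
Let $\varepsilon\colon A\to\mathbb F$ be the residue map. The Taylor map $a\mapsto\sum_{i}\varepsilon(D^ia)t^{(i)}$ is a unital homomorphism $A\to\widehat{\mathcal O}$ by the Leibniz formula, and it carries $D$ to $\partial$. Its kernel is a proper $D$-stable ideal, hence zero. So we may assume that $A\subseteq\widehat{\mathcal O}$ and $D=\partial$. The non-zero elements of an $N$-dimensional space of series have exactly $N$ different orders, and $\partial$ lowers a positive order by one. Therefore,
\begin{equation}\label{orders}
\text{the orders of the non-zero elements of $A$ are }0,1,\dots,N-1.
\end{equation}
For $0<i<N$, a product of elements of $A$ of orders $i$ and $N-i$ cannot have order $N$, so $\binom Ni=0$ in $\mathbb F$. By (L1), we have $N=p^n$.

Put $R=\{1,p,\dots,p^{n-1}\}$ and $B=\{f\in\widehat{\mathcal O}:f'\in A\}$. The space $B$ contains $A$ and has dimension $N+1$. For $f\in A$ of order $r\in R$, let $h(f)$ be the least $h$ such that $f^{(h)}\notin A$. It exists and satisfies $2\leq h(f)\leq N/r$, since $f^{(N/r)}$ has order $N$ by Lemma~\ref{powers}\,iii). For $h=h(f)$ and $0<i<h$, we have $\binom hif^{(h)}=f^{(i)}f^{(h-i)}\in A$, so $h$ is a power of $p$ by (L1). Also, $f^{(h)}\in B$ by \eqref{dp}, so $f^{(h)}$ spans $B/A$.

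We claim that for each $r\in R$ there is $f\in A$ of order $r$ with $h(f)=N/r$. By descending induction, assume this for all larger members of $R$. Choose $f\in A$ of order $r$ with $h=h(f)$ maximal, and suppose that $h<N/r$. Then $N/h$ belongs to $R$ and is larger than $r$, so there is $g\in A$ of order $N/h$ with $h(g)=h$. Each of $f^{(h)}$ and $g^{(h)}$ spans $B/A$, and $\mathbb F$ is algebraically closed, so
\[
f^{(h)}+\lambda^hg^{(h)}\in A\qquad\text{for some }\lambda\in\mathbb F.
\]
Lemma~\ref{powers}\,ii) now gives $(f+\lambda g)^{(k)}\in A$ for all $k\leq h$. Since $f+\lambda g$ has order $r$, this contradicts the maximality of $h$ and proves the claim.

Take $f$ as in the claim for $r=1$. The elements $f^{(0)},\dots,f^{(N-1)}$ lie in $A$ and have different orders, so they form a basis. They multiply as in Lemma~\ref{powers}\,i), and $f^{(i)}f^{(j)}=0$ for $i+j\geq N$ by \eqref{orders}. Thus $\theta(f^{(k)})=t^{(k)}$ defines an algebra isomorphism $A\to\mathcal O(1;n)$. Since $f'\in A$ has a non-zero constant term, it has an inverse $u\in A$. By \eqref{dp}, we have $uD(f^{(k)})=f^{(k-1)}$ for $1\leq k<N$, as required.
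\end{proof}

\subsection{The classification}

The following family is the one in \cite[Definition~3.2 and Remark~3.3]{FO26}.

\begin{definition}\label{defW}
Let $n\geq1$. The Zassenhaus algebra is the space $\mathcal W(1;n)=\mathcal O(1;n)\partial$ with the bracket $[f\partial,g\partial]=(fg'-f'g)\partial$. For $q=\tilde q\,\partial\in\mathcal W(1;n)$, the algebra $\mathcal W_n(q)$ is this Lie algebra together with the product $f\partial\circ g\partial=(\tilde qfg)\partial$.
\end{definition}

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic $p>2$, every simple finite-dimensional non-trivial transposed Poisson algebra $\mathcal P$ is isomorphic to $\mathcal W_n(q)$ for some $n\geq1$ and some non-zero $q\in\mathcal W(1;n)$. In particular, $\dim\mathcal P=p^n$, and the Lie algebra of $\mathcal P$ is isomorphic to $\mathcal W(1;n)$.
\end{theorem}

\begin{proof}
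Take $e$ and $D$ from Proposition~\ref{rankone}. The bracket is non-zero, so $\dim\mathcal A=\dim\mathcal P>1$. Hence Proposition~\ref{normal} applies to $(\mathcal A,D)$ and provides $n$, $u$ and $\theta$. Each element of $\mathcal P$ equals $uae$ for a unique $a\in\mathcal A$. By \eqref{ops},
\[
[uae,ube]=u\bigl(a\cdot uD(b)-uD(a)\cdot b\bigr)e,\qquad (uae)\circ(ube)=u\bigl(uP_e\,ab\bigr)e,
\]
since the terms containing $D(u)$ cancel. Therefore, $uae\mapsto\theta(a)\partial$ is an isomorphism from $\mathcal P$ onto $\mathcal W_n(q)$, where $q=\theta(uP_e)\partial$. We have $q\neq0$ because $\circ$ is non-zero.
\end{proof}

\section{Consequences and remarks}\label{sec4}

\subsection{The converse}

For completeness, we check the known fact that $\mathcal W_n(q)$ is a simple non-trivial transposed Poisson algebra whenever $p>2$ and $q\neq0$. Its product is associative, commutative and non-zero. The transposed Leibniz rule follows from
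\[
[wf\partial,g\partial]+[f\partial,wg\partial]=2w(fg'-f'g)\partial\qquad(f,g,w\in\mathcal O(1;n)).
\]
Put $N=p^n$. Since $[\partial,f\partial]=f'\partial$, a non-zero Lie ideal contains $\partial$, and hence $t^{(i)}\partial$ for all $i\leq N-2$. It then contains $[t^{(1)}\partial,t^{(N-1)}\partial]=-2t^{(N-1)}\partial$, so it is the whole algebra.

\subsection{Characteristics three and zero}

For $p>3$, Theorem~\ref{main} is \cite[Theorem~3.5]{FO26}, and for $p=3$ it proves \cite[Conjecture~3.6]{FO26}. Commutative $2$-cocycles cannot single out the Zassenhaus algebras in characteristic three, because there every symmetric invariant form is such a cocycle \cite[Section~3]{DZ}. In contrast, the only integer inverted in Section~\ref{sec2} and Proposition~\ref{rankone} is $2$.

In characteristic zero, Proposition~\ref{rankone} and the argument leading to \eqref{orders} remain valid. The product of two elements of orders $1$ and $N-1$ then has order $N$, which is impossible. This recovers the result of \cite{FO24} that every simple finite-dimensional transposed Poisson algebra over an algebraically closed field of characteristic zero is trivial.

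\subsection{The decomposition theorem}

Proposition~\ref{comm} also gives a short proof of \cite[Theorem~2.8]{FO26}.

\begin{corollary}
A finite-dimensional transposed Poisson algebra $\mathcal P$ over an algebraically closed field of characteristic different from two is a direct sum of ideals $\mathcal P_i$ such that every $P_x$ has a single eigenvalue on each $\mathcal P_i$, and each $(\mathcal P_i,\circ)$ is unital or nilpotent. In particular, $\mathcal P$ is the direct sum of an ideal which is unital for $\circ$ and an ideal which is nilpotent for $\circ$, either of which may be zero.
\end{corollary}

\begin{proof}
Write $1=\sum_i\pi_i$ with orthogonal idempotents $\pi_i\in\mathcal A$ such that each $\pi_i\mathcal A$ is local. By Proposition~\ref{comm}, $\mathcal P$ is the direct sum of the ideals $\mathcal P_i=\pi_i\mathcal P$. On $\mathcal P_i$, every $P_x$ acts as a scalar plus a nilpotent operator. If this scalar is zero for all $x\in\mathcal P_i$, then the multiplication operators of $(\mathcal P_i,\circ)$ commute and are nilpotent, so this algebra is nilpotent. Otherwise, $x\circ\mathcal P_i=\mathcal P_i$ for some $x\in\mathcal P_i$. Choose $w\in\mathcal P_i$ with $w\circ x=x$. Then $w\circ(x\circ y)=x\circ y$ for all $y\in\mathcal P_i$, so $w$ is a unit of $\mathcal P_i$. The last assertion follows by collecting the summands of each kind.
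\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGW}
C.~Bai, R.~Bai, L.~Guo and Y.~Wu,
\emph{Transposed Poisson algebras, Novikov-Poisson algebras and $3$-Lie algebras},
J. Algebra \textbf{632} (2023), 535--566.

\bibitem{BFK}
P.~D.~Beites, B.~L.~M.~Ferreira and I.~Kaygorodov,
\emph{Transposed Poisson structures}, arXiv:2207.00281.

\bibitem{DZ}
A.~Dzhumadil'daev and P.~Zusmanovich,
\emph{Commutative $2$-cocycles on Lie algebras},
J. Algebra \textbf{324} (2010), 732--748.

\bibitem{FO24}
A.~Fern\'andez Ouaridi,
\emph{On the simple transposed Poisson algebras and Jordan superalgebras},
J. Algebra \textbf{641} (2024), 173--198.

\bibitem{FO26}
A.~Fern\'andez Ouaridi,
\emph{On simple transposed Poisson algebras}, arXiv:2604.26115 (2026).

\bibitem{FKL}
B.~L.~M.~Ferreira, I.~Kaygorodov and V.~Lopatkin,
\emph{$\frac12$-derivations of Lie algebras and transposed Poisson algebras},
Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{115} (2021), Paper No.~142.

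\bibitem{F98}
V.~T.~Filippov,
\emph{On $\delta$-derivations of Lie algebras},
Siberian Math. J. \textbf{39} (1998), 1218--1230.

\bibitem{PR}
G.~A.~Pogudin and Yu.~P.~Razmyslov,
\emph{Prime Lie algebras satisfying the standard Lie identity of degree $5$},
arXiv:1507.06675.

\bibitem{R}
Yu.~P.~Razmyslov,
\emph{Identities of algebras and their representations},
Translations of Mathematical Monographs \textbf{138}, Amer. Math. Soc., 1994.

\bibitem{Ree}
R.~Ree,
\emph{On generalized Witt algebras},
Trans. Amer. Math. Soc. \textbf{83} (1956), 510--546.

\bibitem{W}
R.~L.~Wilson,
\emph{Classification of generalized Witt algebras over algebraically closed fields},
Trans. Amer. Math. Soc. \textbf{153} (1971), 191--210.

\bibitem{ZZ}
V.~N.~Zhelyabin and A.~S.~Zakharov,
\emph{On finite-dimensional simple Novikov algebras of characteristic $p$},
Siberian Math. J. \textbf{65} (2024), 680--687.

\bibitem{Z}
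P.~Zusmanovich,
\emph{On $\delta$-derivations of Lie algebras and superalgebras},
J. Algebra \textbf{324} (2010), 3470--3486.

\end{thebibliography}

\end{document}
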